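\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\on}{\operatorname}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\Fl}{\mathrm{Fl}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PU}{\mathrm{PU}}
\newcommand{\PSp}{\mathrm{PSp}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\PSO}{\mathrm{PSO}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\bA}{\mathbb A}
\newcommand{\bC}{\mathbb C}
\newcommand{\bF}{\mathbb F}
\newcommand{\bG}{\mathbb G}
\newcommand{\bP}{\mathbb P}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cU}{\mathcal U}
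\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\om}{\omega}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}

\begin{document}

\title[Perfect and cohomological smoothness]{Perfect and cohomological smoothness of\\ Schubert varieties in affine Grassmannians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a reductive group over a complete discretely valued field with algebraically closed residue field, together with a special vertex. We determine the $\bF_\ell$-smooth locus of every spherical Schubert variety, for every prime $\ell$ invertible in the residue field, and we list the Schubert varieties which are perfectly smooth. Wild ramification and mixed characteristic are allowed. This extends and refines the classification of Haines and Richarz. New cases appear in residue characteristics $2$ and $3$. For instance, in residue characteristic $2$ the quasi-minuscule Schubert variety of the ramified triality is the perfection of $\bP^6$. In equal characteristic we also determine the perfectly smooth locus.
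\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $F$ be a complete discretely valued field with algebraically closed residue field $k$. A connected reductive $F$-group $G$ and a special vertex $x$ of its building give rise to an affine Grassmannian $\Gr=LG/L^+\cG_x$, see \cite{PR08} in equal characteristic and \cite{Zh17, BS17} in mixed characteristic. Its Schubert varieties are the closures of the $L^+\cG_x$-orbits. For $F=k(\!(t)\!)$ and tamely ramified $G$, Haines and Richarz \cite[Thms.~1.1, 1.2]{HR20} listed those which are rationally smooth and those whose normalization is smooth. Apart from the minuscule ones, a single family is smooth; it belongs to the odd unitary groups. In the same setting the smooth locus was later described by Besson--Hong \cite{BH} and Pappas--Zhou \cite{PZ}, extending \cite{EM99, MOV05}, and normality was studied in \cite{HLR, BR, Bi}.

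We remove the hypotheses on $F$ and $G$, and we treat the notions which lie between the two considered in \cite{HR20}:
\[
\text{smooth}\ \Longrightarrow\ \text{perfectly smooth}\ \Longrightarrow\ \bF_\ell\text{-smooth}\ \Longrightarrow\ \text{rationally smooth}.
\]
In mixed characteristic the affine Grassmannian is defined only as a perfect ind-scheme, so perfect smoothness takes the place of smoothness. In equal characteristic it asks whether a singularity can be removed by a purely inseparable modification. Tangent spaces give no information on this question.

The closest earlier work on $\bF_\ell$-smoothness concerns $k=\bC$. Juteau \cite{Ju} showed that each minimal degeneration of a split group fails to be $\bF_\ell$-smooth for some $\ell$. Juteau and Williamson \cite{JW14}, building on \cite{FW14}, gave a recursive criterion in terms of the numerators of Kumar's equivariant multiplicities. These numerators were analysed through the Bruhat graph by Dyer \cite{Dy}, and computed for the minimal degenerations of split groups in \cite{MOV05}. For tamely ramified groups, sheaves in equal and mixed characteristic have been compared in \cite{Ba, YZ, BC}.

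\subsection{Statement of the results}
Let $p$ be the characteristic exponent of $k$, so that $p=1$ in characteristic zero. We count $1$ as a power of $p$. The letter $\ell$ denotes a prime different from $p$. If $p>1$, varieties are replaced by their perfections unless we say otherwise. A point of a $d$-dimensional variety is \emph{perfectly smooth} if it has an \'etale neighborhood which is \'etale over the perfection of $\bA^d$; for $p=1$ this means smooth. For $\La=\bF_\ell$ or $\bQ_\ell$, a point is \emph{$\La$-smooth} if $i_z^!\La\simeq\La[-2d]$ for all closed points $z$ in a neighborhood. Rationally smooth means $\bQ_\ell$-smooth.

Passing to the adjoint group induces proper bijections on Schubert varieties, and Schubert varieties are compatible with products and with restriction of scalars, cf.~\cite[\S3]{HR20}. So we assume that $G$ is adjoint and absolutely simple. The names $\PU_n$ and $\PSO_{2n+2}$ refer to non-split groups. A \emph{triality} is a form of $D_4$ on whose diagram the Galois group $I$ of $F$ acts through a group of order $3$ or $6$. The reductive quotient of $\cG_x$ for $\PU_{2n+1}$ has as roots either the non-multipliable or the non-divisible relative roots. We call $x$ \emph{symplectic} or \emph{orthogonal} accordingly. For tame groups, the orthogonal vertices are the absolutely special ones of \cite{HR20}.

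Let $T$ be the centralizer of a maximal split torus whose apartment contains $x$, and let $\Sigma$ be the \'echelonnage root system. We regard the elements of $X_*(T)_I$ as weights for the dual system $\Sigma^\vee$, and number the simple coroots $\al_i^\vee$ and the fundamental weights $\om_i$ as Bourbaki does for $\Sigma^\vee$. For $\PU_3$ we view $\Sigma^\vee$ as $B_1$ and put $\om_1=\al_1^\vee$. A dominant $\mu\in X_*(T)_I$ defines a point $t^\mu\in\Gr$, with orbit $\Gr^\mu$ and orbit closure $X_\mu$. The \emph{quasi-minuscule} weight is the dominant short element of $\Sigma^\vee$. If $\mu$ is zero or minuscule, then $X_\mu$ is a flag variety.

\begin{thm}\label{thm_coh}
Suppose that $\mu$ is neither zero nor minuscule. Then $X_\mu$ is rationally smooth if and only if $(G,\mu)$ occurs in the following table. It is $\bF_\ell$-smooth if and only if, in addition, $\ell$ satisfies the condition in the last column.
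\[
\renewcommand{\arraystretch}{1.15}
\begin{array}{l|l|l}
G&\mu&\text{condition on }\ell\\ \hline
\PGL_2&m\om_1,\ m\ge2&m+1=a\ell^i\text{ with }1\le a<\ell,\ i\ge 0\\
\PGL_n,\ n\ge3&m\om_1,\ m\om_{n-1},\ m\ge2&\ell>m\\
\PU_3&m\om_1,\ m\ge2&2m+1=a\ell^i\text{ with }1\le a<\ell,\ i\ge0\\
\PU_{2n+1},\ x\text{ symplectic}&\text{quasi-minuscule}&\text{none}\\
\PU_{2n+1},\ x\text{ orthogonal}&\text{quasi-minuscule}&\ell\ne2\\
\PSp_{2n},\ \PSO_{2n+2}\ (n\ge2),\text{ triality}&\text{quasi-minuscule}&\ell\ne2\\
\SO_7,\ \PU_6&\om_3&\ell\ne2\\
G_2&\text{quasi-minuscule}&\ell\ne2,3
\end{array}
\]
\end{thm}

\begin{thm}\label{thm_perf}
Suppose that $\mu$ is neither zero nor minuscule. Then $X_\mu$ is perfectly smooth if and only if it is $\bF_\ell$-smooth for all $\ell\ne p$. This happens exactly in the following cases:
\begin{itemize}
\item[i)] $G=\PU_{2n+1}$, the vertex $x$ is symplectic, and $\mu$ is quasi-minuscule;
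\item[ii)] $p=2$, the group $G$ is $\PGL_2$, $\PSp_{2n}$, $\PSO_{2n+2}$, $\PU_{2n+1}$ or a triality, and $\mu$ is quasi-minuscule;
\item[iii)] $p=2$, and $(G,\mu)$ is $(\PGL_n,2\om_1)$ or $(\PGL_n,2\om_{n-1})$ with $n\ge3$, or $(\SO_7,\om_3)$, or $(\PU_6,\om_3)$;
\item[iv)] $p=3$, and $(G,\mu)=(\PGL_2,3\om_1)$.
\end{itemize}
In cases \textup{i)} and \textup{ii)}, $X_\mu$ is the perfection of a projective space.
\end{thm}

Case i) is the exotic smoothness of \cite{HR20}, and for $p=1$ the list is that of \cite[Thm.~1.2]{HR20}. For $p\ge5$ the theorem says that the singular Schubert varieties of \emph{loc.~cit.} stay singular after perfection. For $p=2,3$ this is no longer true.

Both theorems rest on results about individual points. Let $\la\le\mu$ be dominant. We call $(G,x,\la,\mu)$ \emph{primitive} if every simple coroot occurs in $\mu-\la$. In general, let $M$ be the standard Levi subgroup given by the simple coroots which do occur. Its adjoint group is a product of restrictions of scalars of absolutely simple groups $G_j$. Projection gives primitive quadruples $(G_j,x_j,\la_j,\mu_j)$, the \emph{components} of $(\la,\mu)$. We put $N(\la,\mu)=\prod_jN(\la_j,\mu_j)$. For a primitive quadruple, $N$ is given, up to diagram automorphism, by the next table, and $N=0$ if the quadruple does not occur there.
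\[
\renewcommand{\arraystretch}{1.45}
\begin{array}{c|l|l|l|l}
&G&\mu&\la&N(\la,\mu)\\ \hline
\mathrm A&\PGL_n&m\om_1&\la_1\ge\dots\ge\la_n\ge1,\ \sum\la_i=m&m!/\prod\la_i!\\
\mathrm B&\Sigma^\vee=B_n,\ n\ge2&m\om_1&\la_1\ge\dots\ge\la_n\ge0,\ \sum\la_i=m-1&c\cdot m!/\prod\la_i!\\
\mathrm U&\PU_3&m\om_1&(m-r)\om_1,\ 1\le r\le m&\binom{2m}{r}\ (r\text{ even}),\ \ \frac c2\binom{2m}{r}\ (r\text{ odd})\\
\mathrm G&\Sigma^\vee=G_2&m\om_2&\mu-\al_1^\vee-r\al_2^\vee,\ 1\le r\le\frac{m+1}2&3c\,m\binom{m-1}{r-1}\\
\mathrm G'&\Sigma^\vee=G_2&\om_1&0&2c
\end{array}
\]
In rows A and B the $\la_i$ are integers, the standard coordinates of $\la$. The constant $c$ is as follows.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|cccccc}
G&\PSp_{2n}&\PSO_{2n+2}&\PU_{2n+1},\ x\text{ orth.}&\PU_{2n+1},\ x\text{ sympl.}&G_2&\text{triality}\\ \hline
c&2^{2n-1}&2&2^{2n}&1&9&1
\end{array}
\]

\begin{thm}\label{thm_locus}
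The variety $X_\mu$ is rationally smooth at $t^\la$ if and only if $N(\la,\mu)\ne0$. It is $\bF_\ell$-smooth at $t^\la$ if and only if $\ell\nmid N(\nu,\mu)$ for all dominant $\nu$ with $\la\le\nu\le\mu$.
\end{thm}

We call a primitive quadruple \emph{$p$-exotic} in five cases. In the first four, $q$ is a power of $p$ and $\la=\mu-\sum_i\al_i^\vee$.
\begin{itemize}
\item[a)] $G=\PGL_2$, and $\mu=q\om_1$ with $q>1$;
\item[b)] $G=\PU_{2n+1}$, $x$ is symplectic, and $\mu=q\om_1$;
\item[c)] $p=2$, $G$ is $\PSp_{2n}$, $\PSO_{2n+2}$ or $\PU_{2n+1}$, and $\mu=q\om_1$;
\item[d)] $p=3$, $G$ is $G_2$ or a triality, and $\mu=q\om_2$;
\item[e)] $p=2$, $G$ is a triality, $\mu=\om_1$ and $\la=0$.
\end{itemize}

\begin{thm}\label{thm_exotic}
The variety $X_\mu$ is $\bF_\ell$-smooth at $t^\la$ for all $\ell\ne p$ if and only if every component of $(\la,\mu)$ is $p$-exotic. If $F$ has equal characteristic, this is also equivalent to $X_\mu$ being perfectly smooth at $t^\la$.
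\end{thm}

The last assertion is the only one in which $F$ is restricted. We do not know whether it holds in mixed characteristic beyond the cases covered by Theorem \ref{thm_perf}.

The proofs are organized as follows. In \S\ref{sec_red} we show that $\La$-smoothness depends only on the affine root system. The argument uses neither loop rotation nor a lifting of the group, so it applies to wild groups and in mixed characteristic. After a reduction to primitive quadruples in \S\ref{sec_levi}, we compute Kumar's numerators in \S\ref{sec_num} for all weights of multiplicity one, as classified by Berenstein and Zelevinsky. This proves the cohomological statements. It remains to establish perfect smoothness. We do this for quasi-minuscule weights in \S\ref{sec_qm}, for all $p$-exotic points in equal characteristic in \S\ref{sec_equal}, and for cases iii) and iv) in mixed characteristic in \S\ref{sec_mixed}.

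\section{Reduction of cohomological smoothness to $k=\bC$}\label{sec_red}

\subsection{Notation}
Let $\cO$ be the ring of integers of $F$, $\pi$ a uniformizer, and $[a]\in\cO$ the Teichm\"uller lift of $a\in k$ (for $p=1$ we fix $F=k(\!(t)\!)$). Let $S\subset T$ be the maximal split torus, and $\Phi$ the relative root system. The $k$-torus with character group $X^*(S)=\bZ\Phi$ acts on $\Gr$ through Teichm\"uller lifts, and we denote it by $S$ too. Its fixed points in $X_\mu$ are the $t^\nu$, where $\nu$ runs through the weights of the irreducible representation $V_\mu$ attached to $\Sigma^\vee$ and $\mu$.

We identify the apartment with $X_*(T)_I\otimes\mathbb R$ so that $t^\nu x=\nu$. The walls are the hyperplanes $\{\al=j\}$ with $\al\in\Sigma$, $j\in\bZ$. Exactly two affine roots vanish on such a wall. We write $\nabla(\al,j)\in\Phi$ for the one of their gradients which is a positive multiple of $\al$. The alcoves adjacent to a panel in the wall form a projective line, on which $S$ acts through $\pm\nabla(\al,j)$. The reductive quotient $\bar G$ of $\cG_x$ has the roots $\nabla(\al,0)$. The gradient is independent of $j$, except that for $\PU_{2n+1}$ it alternates between a multipliable root and its double. For all this see \cite[\S\S1, 3.5]{Ti79}. By the tables in \cite[\S4]{Ti79}, there is an adjoint group $G'$ over $\bC(\!(t)\!)$ with the same affine root system as $G$.

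Let $\cI\subset L^+\cG_x$ be the preimage of the standard Borel subgroup of $\bar G$. Then $\cI t^\nu$ is open in $\Gr^\nu$ for dominant $\nu$. Let $\Fl=LG/\cI$. For $w$ in the affine Weyl group, let $C_w\subset\Fl$ be the corresponding cell and $X_w$ its closure.

\subsection{Fibers of Demazure resolutions}
Fix a reduced word $w=s_1\cdots s_r$, and let $\psi\colon D\to X_w$ be the Demazure resolution. The variety $D$ of galleries $(y_0=1,y_1,\dots,y_r)$ of type $(s_1,\dots,s_r)$ is an iterated $\bP^1$-bundle, and $\psi$ is a trivial fibration over each cell. Put $D_v=\psi^{-1}(v)$. Cohomology has $\bZ_\ell$-coefficients in this section.

\begin{lem}\label{lem_fiber}
The group $H^*(D_v)$ is free and concentrated in even degrees, and $H^*(D)\to H^*(D_v)$ is surjective.
\end{lem}

\begin{proof}
We use induction on $r$. Let $\psi'\colon D'\to\Fl$ belong to $s_1\cdots s_{r-1}$. Let $L\subset\Fl$ be the line of type $s_r$ through $v$, with fixed points $u<us_r$. Forgetting $y_r$ identifies $D_v$ with $\psi'^{-1}(L)$. Since $L\setminus\{u\}\simeq\bA^1$ lies in $C_{us_r}$, the induction hypothesis gives an exact sequence
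\[
0\to H_c^*(\bA^1\times D'_{us_r})\to H^*(D_v)\to H^*(D'_u)\to0.
\]
This proves the first claim. As $H^*(D')$-modules, the right hand term is generated by $1$, and the left hand term by the pullback $\eta$ of the class of a point of $L$. Now $L$ is a translate of the closure of a one-dimensional cell, so this class extends to $\Fl$. Hence $\eta$ comes from $H^2(D')$, and $H^*(D')\to H^*(D_v)$ is surjective.
\end{proof}

In particular the fibers of $\psi$ are connected, so the normalization of $X_w$ is bijective. For $p>1$ this recovers the normality of perfect Schubert varieties, cf.~\cite[\S3]{AGLR}. For $p=1$ normality is proved in \cite{PR08}.

\begin{prop}\label{prop_transfer}
Let $\La=\bF_\ell$ or $\bQ_\ell$. Then $X_w$ is $\La$-smooth along $C_v$ if and only if the same holds for $G'$. Likewise, $X_\mu$ is $\La$-smooth at $t^\la$ if and only if the same holds for $G'$.
\end{prop}

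\begin{proof}
The preimage of $X_\mu$ in $\Fl$ is a bundle of flag varieties over $X_\mu$ and a translate of some $X_w$. So it suffices to treat $X_w$.

We use parity sheaves for the stratification by cells. The facts we need from \cite[\S\S2.2, 2.3]{JMW14} are formal and hold in the \'etale setting. By Lemma \ref{lem_fiber} and duality, $\psi_*\La$ is a parity complex. It has a unique indecomposable summand $\cE_w$ extending $\La_{C_w}$, which is self-dual up to shift and independent of the word. The other summands are shifts of $\cE_u$ with $u<w$. The restriction of $\cE_u$ to an open union of cells is zero or indecomposable.

As in \cite[\S8]{FW14}, an open union of cells $U\subset X_w$ is $\La$-smooth if and only if the stalks of $\cE_w$ on $U$ are one-dimensional. Indeed, if $U$ is $\La$-smooth, then $\La_U$ is self-dual up to shift, hence a parity complex, hence equal to $\cE_w|_U$. Conversely, the composite $\La\to\psi_*\La\to\cE_w$ is an isomorphism on the dense cell, so it is injective on $\mathcal H^0$. If the stalks on $U$ are one-dimensional, it is an isomorphism on $U$, and $\La_U$ is self-dual up to shift.

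Let $i\colon C_v\to X_w$ be the inclusion. For $u\ne v$ the map $i^!\cE_u\to i^*\cE_u$ vanishes on cohomology, since otherwise a summand supported on $C_v$ would split off over an open union of cells. So the graded multiplicity of $\cE_v$ in $\psi_*\La$ is the graded rank of
\[
\phi_v\colon H^*(C_v,i^!\psi_*\La)\to H^*(C_v,i^*\psi_*\La)=H^*(D_v,\La).
\]
By induction on $w$, it is enough to show that $\phi_v$ and its target depend only on the affine root system.

Let $R=H_S^*(\mathrm{pt})=\on{Sym}(\bZ_\ell\Phi)$. The $S$-fixed points of $D$ are the sequences $\epsilon=(v_0=1,v_1,\dots,v_r)$ with $v_j\in\{v_{j-1},v_{j-1}s_j\}$. Let $\chi_j(\epsilon)\in\Phi$ be the tangent weight of the $j$-th $\bP^1$-bundle at $\epsilon$. Up to a universal sign, it is the image under $v_j$ of the gradient of the simple affine root of $s_j$. The $R$-algebra $H^*_S(D)$ is generated by the classes $\sigma_j$ of the sections $\{y_j=y_{j-1}\}$. The restriction of $\sigma_j$ to $\epsilon$ is $\chi_j(\epsilon)$ if $v_j=v_{j-1}$, and $0$ otherwise. By Lemma \ref{lem_fiber} and the localization theorem, $A=H_S^*(D_v)$ is free over $R$, and it is the subalgebra of $\prod_{\epsilon:\,v_r=v}R$ generated by the $\sigma_j$.

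The module $H^*_{S,c}(\psi^{-1}C_v)$ is free of rank one over $A$, generated by the pullback of the class of the point $v\in C_v$. This generator restricts at each $\epsilon$ to the product $\tau$ of the weights of $C_v$, which are again gradients of affine roots determined by $v$. Poincar\'e duality on $D$ therefore identifies $H^*_S(C_v,i^!\psi_*\bZ_\ell)$ with $\on{Hom}_R(A,R)$, up to a shift, and takes the class of the point $\epsilon$ to $\tau\cdot\on{ev}_\epsilon$. The image of this class in $A$ is $\prod_j\chi_j(\epsilon)$ times the indicator function $1_\epsilon$. Thus the equivariant version of $\phi_v$ is the map $\on{Hom}_R(A,R)\to A$ given over the fraction field of $R$ by
\[
\on{ev}_\epsilon\longmapsto\tau^{-1}\prod\nolimits_j\chi_j(\epsilon)\cdot1_\epsilon .
\]
(Trace maps on perfect varieties are canonical only up to powers of $p$, which changes this map by a unit.) We obtain $\phi_v$ by applying $-\otimes_R\La$. The whole description involves only the affine root system.
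\end{proof}

\section{Passing to Levi subgroups}\label{sec_levi}

In this section $F=k(\!(t)\!)$, and $X$ denotes the normalization of the ordinary Schubert variety, so that $X_\mu$ is the perfection of $X$. Let $H$ be a finite type quotient of $\cI$ through which it acts on $X$. The orbit maps are separable, because Demazure resolutions are birational \cite[\S3]{Ri13}.

Let $z=t^\la$. Choose an $S$-stable affine neighborhood of $z$, and on it $S$-eigenfunctions $f_1,\dots,f_e$ which vanish at $z$ and restrict to local coordinates on $\Gr^\la$. Let $Y$ be their zero scheme. Choose a smooth $e$-dimensional subvariety $H'\subset H$ through $1$ which is \'etale over $\Gr^\la$ at $1$. Then
\begin{equation}\label{eq_slice}
H'\times Y\longrightarrow X\quad\text{is \'etale at }(1,z).
\end{equation}
This follows from the Jacobian criterion, because $H'\times Y\simeq\{(h,y)\in H'\times X\mid f_i(h^{-1}y)=0\}$. After inverting an $S$-invariant function, we may assume that $Y$ is normal and irreducible, that $Y\cap\Gr^\la=\{z\}$, and that $z$ is its only $S$-fixed point. We call $Y$ a \emph{slice}. Its dimension is twice the height of $\mu-\la$.

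Let $S'\subset S$ be a subtorus, with centralizer $L\subset G$. By the Iwasawa decomposition, the $S'$-fixed points of $\Gr$ are the points of $\Gr_L$. The $f_i$ which are not $S'$-invariant vanish on $X^{S'}$, and the others are local coordinates on $(\Gr^\la)^{S'}$. So the argument for \eqref{eq_slice}, applied to $H^{S'}$, shows:
\begin{equation}\label{eq_fixed}
X^{S'}\text{ is \'etale locally at $z$ the product of $Y^{S'}$ and }(\Gr^\la)^{S'}.
\end{equation}
We deduce a version of the Levi lemma of \cite[\S3]{MOV05}.

\begin{prop}\label{prop_levi}
\'Etale locally at $t^\la$, the variety $X_\mu$ is isomorphic to the product of an affine space and of the Schubert varieties $X_{\mu_j}$ of the components, taken at the points $t^{\la_j}$.
\end{prop}

\begin{proof}
Let $M$ be as in the introduction, and let $S'$ be the maximal subtorus of $S$ central in $M$. A weight of $V_\mu$ which is congruent to $\mu$ modulo the coroots of $M$ is a weight of the corresponding representation for $M$. Hence the connected component of $X^{S'}$ through $z$ is the Schubert variety $X^M_\mu\simeq\prod_jX_{\mu_j}$ of $M$, up to perfection. By \eqref{eq_fixed}, the dimension of $Y^{S'}$ is twice the height of $\mu-\la$. So $Y^{S'}=Y$, and we conclude by comparing \eqref{eq_slice} with \eqref{eq_fixed}.
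\end{proof}

\section{Weights of multiplicity one}\label{sec_num}

By Proposition \ref{prop_transfer} we may assume in this section that $F=\bC(\!(t)\!)$. The components of $\Fl$ are then Kac--Moody flag varieties \cite[\S9.f]{PR08}. The Kac--Moody torus is generated by $S$ and loop rotation, and its real roots restrict to their gradients on $S$.

\subsection{Rationally smooth points}
The stalk of the intersection complex of $X_\mu$ at $t^\nu$ has total dimension $\dim V_\mu(\nu)$ \cite[Thm.~5.1]{Zh15}. On dominant weights this multiplicity weakly decreases as $\nu$ increases. Hence $X_\mu$ is rationally smooth at $t^\la$ if and only if $\dim V_\mu(\la)=1$, cf.~\cite[\S2]{HR20}. We use the following classification.

\begin{thm}[Berenstein--Zelevinsky \cite{BZ90}]\label{thm_BZ}
A primitive pair $\la\le\mu$ satisfies $\dim V_\mu(\la)=1$ if and only if, up to diagram automorphism, it occurs in one of the rows \textup{A, B, U, G, G$'$}.
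\end{thm}

\subsection{Kumar's numerators}
The equivariant multiplicities $e_\mu(\nu)\in\on{Frac}H_S^*(\mathrm{pt},\bQ)$ are defined by $[X_\mu]=\sum_\nu e_\mu(\nu)[t^\nu]$ in localized $S$-equivariant homology. The curves in $X_\mu$ through $t^\nu$ which are stable under the Kac--Moody torus correspond to the pairs $(\al,j)\in\Sigma\times\bZ_{\ge1}$ such that $\nu-j\al^\vee$ is a weight of $V_\mu$. The product of their tangent weights for $S$ is
\[
\Pi_\mu(\nu)=\prod\nolimits_{(\al,j)}\nabla\big(\al,\lan\al,\nu\ran-j\big).
\]

\begin{thm}[{\cite[Thms.~5.5, 8.9]{Ku96}, \cite[Thm.~1.2]{JW14}}]\label{thm_JW}
Suppose that $X_\mu$ is rationally smooth at $t^\la$. Then $f_\mu(\la):=e_\mu(\la)\Pi_\mu(\la)$ is a positive integer, equal to $1$ at a smooth point. The point $t^\la$ is $\bF_\ell$-smooth if and only if $\ell\nmid f_\mu(\nu)$ for all dominant $\nu$ with $\la\le\nu\le\mu$.
\end{thm}

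The cited results hold for Kac--Moody flag varieties; see the remark after \cite[Cor.~1.3]{JW14}. We have applied them to the preimage of $X_\mu$ in $\Fl$, and then restricted to $S$.

Put $E_\mu=\sum_\nu e_\mu(\nu)\,\mathbf e^\nu$, an element of the group ring of $X_*(T)_I$. The convolution map $X_\mu\tilde\times X_{\mu'}\to X_{\mu+\mu'}$ is proper and birational, and near each fixed point its source is $S$-equivariantly a product. This gives the well-known identity $E_{\mu+\mu'}=E_\mu E_{\mu'}$, and so
\begin{equation}\label{eq_power}
E_{m\om}=E_\om^{\,m}.
\end{equation}
We also use that $\sum_\nu e_\mu(\nu)=\int_{X_\mu}1=0$ for $\mu\ne0$, and the partial fraction identity
\begin{equation}\label{eq_partial}
\sum_{i=1}^n\frac1{y_i\prod_{j\ne i}(y_i-y_j)}=-\prod_{i=1}^n(-y_i)^{-1}.
\end{equation}

\begin{prop}\label{prop_num}
In each of the rows \textup{A, B, U, G, G$'$} one has $f_\mu(\la)=N(\la,\mu)$.
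\end{prop}

\begin{proof}
Rescaling all gradients by a common factor does not change $f_\mu(\la)$, and we do so freely. We write $\varepsilon_i$ for the standard basis of the weights, and $a_i$ for the dual basis.\smallskip

\noindent\textbf{Row A.} The weights of $V_\mu$ are the $\nu\in\bZ_{\ge0}^n$ with sum $m$. The root $a_i-a_j$ contributes $\la_i$ curves through $t^\la$, so $\Pi_\mu(\la)=\prod_i\Pi_{\om_1}(\varepsilon_i)^{\la_i}$. Since $X_{\om_1}$ is smooth, $E_{\om_1}=\sum_i\mathbf e^{\varepsilon_i}/\Pi_{\om_1}(\varepsilon_i)$. Now \eqref{eq_power} gives $f_\mu(\la)=m!/\prod\la_i!$.\smallskip

\noindent\textbf{Row B.} Here $\Sigma=\{\pm a_i\pm a_j,\pm2a_i\}$. The gradients are $\pm a_i\pm a_j$ for the short roots, while $\nabla(2a_i,j)$ is $c_0a_i$ for even $j$ and $c_1a_i$ for odd $j$. The pair $(c_0,c_1)$ is $(2,2)$ for $\PSp_{2n}$, $(1,1)$ for $\PSO_{2n+2}$, $(1,2)$ for an orthogonal vertex, and $(2,1)$ for a symplectic vertex. The weights of $V_\mu$ are the $\nu\in\bZ^n$ with $\sum|\nu_i|\le m$. For $m=1$ we get
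\[
\Pi_{\om_1}(\pm\varepsilon_i)=c_0c_1a_i^2\prod_{j\ne i}(a_i^2-a_j^2),\qquad \Pi_{\om_1}(0)=c_1^{2n}\prod_i(-a_i^2).
\]
The points $t^{\pm\varepsilon_i}$ are smooth. From $\sum_\nu e_{\om_1}(\nu)=0$ and \eqref{eq_partial} with $y_i=a_i^2$ we obtain
\[
f_{\om_1}(0)=2c_1^{2n-1}/c_0=c.
\]
For general $m$, the roots $a_i-a_j$, $a_i+a_j$, $-a_i-a_j$, $2a_i$, $-2a_i$ contribute respectively $\la_i$, $\la_i+\la_j$, $0$, $2\la_i+1$, $1$ curves through $t^\la$. Of the curves for $\pm 2a_i$, exactly $\la_i$ belong to even walls. Hence $\Pi_\mu(\la)=\Pi_{\om_1}(0)\prod_i\Pi_{\om_1}(\varepsilon_i)^{\la_i}$. The only way to write $\la$ as a sum of $m$ weights of $V_{\om_1}$ uses each $\varepsilon_i$ exactly $\la_i$ times and $0$ once. So \eqref{eq_power} gives $f_\mu(\la)=c\cdot m!/\prod\la_i!$.\smallskip

\noindent\textbf{Row U.} With the same notation and $n=1$, we have $E_{\om_1}=(\mathbf e^{\om_1}-2+\mathbf e^{-\om_1})/(c_0c_1a_1^2)$. Thus
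\[
e_\mu(\la)=(-1)^r\tbinom{2m}r(c_0c_1a_1^2)^{-m}.
\]
There is one curve from $t^\la$ to each of the other $2m$ fixed points. The number of those which belong to even walls is $m$ for even $r$, and $m-1$ for odd $r$. So $f_\mu(\la)$ equals $\binom{2m}r$ or $\frac{c_1}{c_0}\binom{2m}r$ respectively, and $c_1/c_0=c/2$.\smallskip

\noindent\textbf{Row G$'$.} Write the long roots of $\Sigma$ as $\pm y_1,\pm y_2,\pm y_3$ with $y_1+y_2+y_3=0$. The short roots are $(y_i-y_j)/3$. The gradients are $\pm y_i$ and $b(y_i-y_j)$, where $b=1/3$ for the split group and $b=1$ for a triality. So $c=b^{-2}$. Put $P=y_1y_2y_3$. Then
\[
\Pi_{\om_1}(\pm y_i^\vee)=b^2Py_i\prod_{j\ne i}(y_i-y_j),\qquad\Pi_{\om_1}(0)=-P^2,
\]
and \eqref{eq_partial} gives $f_{\om_1}(0)=2b^{-2}=2c$.\smallskip

\noindent\textbf{Row G.} First let $m=1$, so that $\la=\om_1$, and put $f=f_{\om_2}(\om_1)$. The weights of $V_{\om_2}$ are $0$ and the coroots. A multiple $\eta$ of the equivariant Chern class of an ample line bundle restricts to $0$, $\pm y_i$, $y_i-y_j$ at the fixed points indexed by $0$, $\pm y_i^\vee$, $y_i^\vee-y_j^\vee$. Since $\dim X_{\om_2}=10$, we have $\int\eta^4=0$. With $\Delta=(y_1-y_2)(y_2-y_3)(y_3-y_1)$, counting curves gives
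\[
\Pi_{\om_2}(\pm y_1^\vee)=b^2y_1^2y_2^3y_3^3(y_1-y_2)(y_1-y_3),\qquad
\Pi_{\om_2}\big(\pm(y_1^\vee-y_3^\vee)\big)=-b^4y_1^3y_3^3(y_3-y_1)\Delta,
\]
and likewise after cyclic permutation. Therefore
\[
0=\frac{2f}{b^2P^3}\sum_i\frac{y_i^5}{\prod_{j\ne i}(y_i-y_j)}-\frac2{b^4P^3\Delta}\sum_{\text{cyclic}}\big(y_2(y_3-y_1)\big)^3 .
\]
The first sum is the complete symmetric polynomial of degree $3$, which equals $P$ here. The second is a sum of cubes of three terms adding up to zero, so it equals $3P\Delta$. Hence $f=3b^{-2}=3c$.

For general $m$, the coefficient of $\al_1^\vee$ in $\la$ is $3m-1$. So the only way to write $\la$ as a sum of $m$ weights of $V_{\om_2}$ is
\[
\la=(m-r)\,\om_2+(r-1)(\om_2-\al_2^\vee)+\om_1 .
\]
By \eqref{eq_power}, $e_\mu(\la)$ is $3cm\binom{m-1}{r-1}$ divided by a product of elements of $\Phi$. By Theorem \ref{thm_JW} this product is proportional to $\Pi_\mu(\la)$. As $\Phi$ is reduced, the two agree up to sign, and the claim follows.
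\end{proof}

For the split group $G_2$ and $m=1$ we recover the numerators $18$ and $27$ of \cite{MOV05}, cf.~\cite[\S7]{JW14}.

\subsection{Proof of Theorem \ref{thm_locus}}
A product is $\La$-smooth at a point if and only if each factor is, by the K\"unneth formula. The set of dominant weights between $\la$ and $\mu$ is the product of the corresponding sets for the components. So by Proposition \ref{prop_levi} the theorem for $(\la,\mu)$ follows from the theorem for its components. The first assertion is now Theorem \ref{thm_BZ}.

For the second assertion we use induction on the height of $\mu-\la$, and we may take $(\la,\mu)$ primitive. If $N(\la,\mu)=0$, or if some $t^\nu$ with $\la<\nu\le\mu$ is not $\bF_\ell$-smooth, then both conditions fail. Otherwise Theorem \ref{thm_JW} shows that $t^\la$ is $\bF_\ell$-smooth if and only if $\ell\nmid f_\mu(\la)$, and Proposition \ref{prop_num} finishes the proof.\qed

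\subsection{Proof of Theorem \ref{thm_coh}}
The list of rationally smooth cases follows from \cite[Thm.~1.1]{HR20} and Proposition \ref{prop_transfer}. We apply Theorem \ref{thm_locus} to each of them.

By Lucas' theorem, all $\binom mr$ are prime to $\ell$ if and only if $m+1=a\ell^i$ with $1\le a<\ell$. This settles $\PGL_2$, and $\PU_3$ for odd $\ell$. For $\PU_3$ and $m\ge2$, the values $r=1,2$ give $N=cm$ and $N=m(2m-1)$. If both are odd, then $c=1$ and $m\ge 3$ is odd, and $r=3$ gives the even number $m(2m-1)(m-1)/3$. So $\ell=2$ is excluded, in accordance with the table.

For $\PGL_n$ with $n\ge3$, the numbers $N(\nu,\mu)$ are the multinomial coefficients of $m$ with at most $n$ parts. They are prime to $\ell$ if $\ell>m$. If $\ell\le m$, the one with parts $m-\ell,\ell-1,1$ is not.

In the remaining cases there is a single dominant $\nu<\mu$. For quasi-minuscule $\mu$ we have $N=c$ in type $B_n$ and $N=2c$ in type $G_2$. For $\mu=\om_3$ we have $\nu=\om_1$. The only component is then the quasi-minuscule pair of $\PSp_4$ or $\PSO_6$, so $N=8$ or $2$.\qed

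\subsection{Exotic quadruples}
The next lemma and Theorem \ref{thm_locus} give the first assertion of Theorem \ref{thm_exotic}.

\begin{lem}\label{lem_exotic}
A primitive quadruple is $p$-exotic if and only if $N(\nu,\mu)$ is a power of $p$ for all dominant $\nu$ with $\la\le\nu\le\mu$.
\end{lem}

\begin{proof}
A prime power dividing $\binom mr$ is at most $m$, by Kummer's theorem on carries. So $\binom mr$ is not a prime power for $2\le r\le m-2$. It follows that a multinomial coefficient with at least two non-zero parts can be a prime power only if these parts are $m-1$ and $1$.

Suppose that the condition holds. In rows A, B and G, the number $N(\la,\mu)$ is an integer multiple of a multinomial coefficient. We conclude that $n=2$ and $\la=(m-1,1)$ in row A, that $\la=(m-1,0,\dots,0)$ in row B, and that $r=1$ in row G. In row U we must have $r=1$, because $\binom{2m}2$ is not a prime power for $m\ge2$. In all these cases $\la=\mu-\sum_i\al_i^\vee$, and $N(\la,\mu)$ equals $m$ in row A, $cm$ in rows B and U, and $3cm$ in row G. In row G$'$ it equals $2c$. These numbers are powers of $p$ exactly in the cases a)--e).

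Conversely, in these cases the only dominant weight which can lie strictly between $\la$ and $\mu=q\om_i$ is $\mu-\al_i^\vee$, and for this weight $N=q$.
\end{proof}

\section{The quasi-minuscule Schubert varieties}\label{sec_qm}

In this section $F$ is arbitrary. We use the resolution of Ng\^o--Polo \cite{NP01}, which Zhu \cite{Zh17} carried over to mixed characteristic.

\begin{prop}\label{prop_qm}
In cases \textup{i)} and \textup{ii)} of Theorem \ref{thm_perf}, $X_\mu$ is the perfection of a projective space.
\end{prop}

\begin{proof}
Let $s_0$ be the simple affine reflection which moves $x$. Then $\Gr^\mu$ is the orbit of the vertex $s_0x$. Let $K$ be the set of the other simple reflections which commute with $s_0$. Let $\cP\subset\cP'$ be the parahoric groups of types $K$ and $K\cup\{s_0\}$, so that $\cP'/\cP\simeq\bP^1$. The variety $\tilde X=L^+\cG_x\times^{\cP}\cP'/\cP$ is a $\bP^1$-bundle over the flag variety $Z=L^+\cG_x/\cP$ of $\bar G$. It has a section $\sigma$ which the natural map $\tilde X\to X_\mu$ contracts to the base point. The stabilizer of $s_0x$ in $L^+\cG_x$ fixes the segment $[x,s_0x]$. This segment meets the facet of type $K$, so the stabilizer lies in $\cP$. Hence $\tilde X\setminus\sigma\to\Gr^\mu$ is bijective.

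The complement $\tilde X\setminus\sigma$ is a torsor under the ample line bundle $\cL$ on $Z$ given by the gradient of the wall of $s_0$. Put $d=\dim X_\mu$, and let $Q^{d-1}$ be the smooth quadric of dimension $d-1$, which is odd. From the gradients in the proof of Proposition \ref{prop_num} we read off $(Z,\cL)$:
\[
\begin{array}{ll}
(\bP^{d-1},\cO(1))\ \text{ for }\PU_{2n+1},\ x\text{ symplectic},&(\bP^{d-1},\cO(2))\ \text{ for }\PGL_2\text{ and }\PSp_{2n},\\[2pt]
(Q^{d-1},\cO(2))\ \text{ for }\PU_{2n+1},\ x\text{ orthogonal},\quad&(Q^{d-1},\cO(1))\ \text{ for }\PSO_{2n+2}\text{ and trialities}.
\end{array}
\]
In characteristic $2$, projection from the nucleus is a universal homeomorphism $Q^{d-1}\to\bP^{d-1}$ compatible with $\cO(1)$, and Frobenius pulls $\cO(1)$ back to $\cO(2)$. So in every case $(Z,\cL)$ is the perfection of $(\bP^{d-1},\cO(1))$. In particular $H^1(Z,\cL)=\varinjlim_iH^1(\bP^{d-1},\cO(p^i))=0$, and the torsor is trivial. Thus $\tilde X$ is the perfection of the blow-up of $\bP^d$ at a point, with exceptional divisor $\sigma$. Both $X_\mu$ and the perfection of $\bP^d$ are normal and arise from $\tilde X$ by contracting $\sigma$, so they are isomorphic.
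\end{proof}

\section{Exotic points in equal characteristic}\label{sec_equal}

Let $F=k(\!(t)\!)$. We prove the second assertion of Theorem \ref{thm_exotic}. A perfectly smooth point is $\bF_\ell$-smooth for all $\ell\ne p$. For the converse, Proposition \ref{prop_levi} reduces us to a $p$-exotic quadruple, and Proposition \ref{prop_qm} covers case e). So assume that we are in one of the cases a)--d), with $\mu=q\om_i$.

We use the finite type varieties $X$, $H'$ and $Y\ni z$ of \S\ref{sec_levi}. Let $\gamma\in\Sigma$ be the root with $\gamma^\vee=\mu-\la$, and put $\delta=\lan\gamma,\mu\ran$. Let $\xi\colon\bG_m\to S$ pair to $1$ with the $i$-th simple root of $\Phi$ and to $0$ with the others. We let $\bG_m$ act through $\xi$. As $\xi$ is a positive multiple of $\mu$, the open cell $\cI t^\mu$ is attracted to $t^\mu$. We shall see that $Y$ is, up to perfection, a hypersurface $uv=h$, and that $h$ can be read off from a finite flag variety.

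\subsection{Two curves}

\begin{lem}\label{lem_curves}
The points of $Y\setminus\{z\}$ attracted to $z$ form a single $\bG_m$-orbit $C^+$, and those repelled from $z$ form a single orbit $C^-$. The group $k^\times$ acts freely on both. The projection $\rho\colon\Gr^\mu\to\bar G/\bar P$ onto the flag variety of type $\mu$ is defined on $C^+$, and maps it to the fixed point indexed by $s_\gamma\mu$.
\end{lem}

\begin{proof}
The quotient by $\bG_m$ of either set of points is a projective variety with a linearized action of $S$. To see that it is a point, it suffices to show that it has exactly one $S$-fixed point.

Such a fixed point is a curve in $Y$ fixed pointwise by a subtorus $S'$ of codimension one. The centralizer $L$ of $S'$ then has semisimple rank one, and its positive root $\al\in\Sigma$ satisfies $\lan\al,\xi\ran\ne0$. The component of $X^{S'}$ through $z$ is the Schubert variety of $L$ whose fixed points form the $\al^\vee$-string of weights through $\la$. By \eqref{eq_fixed}, $\la+\al^\vee$ must be a weight of $V_\mu$. Both $\al^\vee$ and $\gamma^\vee$ involve $\al_i^\vee$, the latter exactly once. So $\mu-(\la+\al^\vee)$ involves only simple coroots orthogonal to $\mu$, which forces it to be zero. Thus $\al=\gamma$, and by \eqref{eq_fixed} the variety $Y'=Y^{S'}$ is a surface which is unibranch at $z$.

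Number the vertices of the standard apartment in the tree of $L$ by $\bZ$, so that $t^\nu$ is the vertex $\lan\gamma,\nu\ran$. The Schubert variety $X^L_\mu$ consists of the vertices at distance $\delta,\delta-2,\dots$ from the vertex $0$, and $z$ is the vertex $\delta-2$. The attracting and repelling sets of $z$ are the horocycles through $z$ centered at $-\infty$ and at $+\infty$. Hence, inside $X^L_\mu$:
\begin{itemize}
\item[--] an attracted vertex lies in $\Gr^\la$, or else it lies in $\Gr^\mu$ and its geodesic from $0$ leaves the apartment at $-1$;
\item[--] a repelled vertex other than $z$ is a neighbor of $\delta-1$ outside the apartment.
\end{itemize}
In particular the repelling set is a curve, so it does not contain $Y'$. The attracting set does not contain $Y'$ either, since $H^{S'}Y'$ meets the open cell $\cI t^\mu$. So $z$ is a hyperbolic fixed point of the normalization of $Y'$. Such a point has exactly one attracted and one repelled orbit. This proves the first assertion. The description of the attracted vertices proves the last.

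An element of $k^\times$ which fixes a point of $C^+$, respectively $C^-$, fixes a third neighbor of the vertex $-1$, respectively $\delta-1$. It therefore lies in the kernel of $\nabla(\gamma,j)\circ\xi$ with $j=-1$ or $j=\delta-1$. The integer $\lan\nabla(\gamma,j),\xi\ran$ is $1$ in case a), is $1$ or $2$ in case c), and is $1$ or $3$ in case d). In case b) it is $1$, because $\delta=2q$ makes $j$ odd. So it is always a power of $p$, and the action is free.
\end{proof}

\subsection{An equation for the slice}
The action grades $A=\cO(Y)$. Let $B=\on{Spec}A_0$, and let $b\in B$ be the image of $z$. We shrink $B$ around $b$ when convenient, and replace $Y$ by the preimage.

\begin{lem}\label{lem_uv}
There are homogeneous $u,v\in A$ of degrees $r$ and $-r'$, where $r,r'$ are powers of $p$, such that $u$ restricts to an isomorphism $C^+\to\bG_m$, and such that with $h=u^{r'}v^r\in A_0$ the map
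\[
Y\longrightarrow\{u^{r'}v^r=h\}\subset B\times\bA^2
\]
is finite and bijective. The points with $v=0$ have a limit in $Y$ as the parameter in $\bG_m$ tends to $0$.
\end{lem}

\begin{proof}
Choose a homogeneous $u_0\in A_{>0}$ which does not vanish on $C^+$. By Lemma \ref{lem_curves}, the proper map $\on{Proj}A_{\ge0}\to B$ has a single point over $b$. So after shrinking, its source is $\on{Spec}A[u_0^{-1}]_0$, and the map is finite. It is birational because $A_{<0}\ne0$, and $B$ is normal. Hence $A[u_0^{-1}]_0=A_0$.

The scheme-theoretic stabilizer of $C^+$ has order $r$, a power of $p$, by Lemma \ref{lem_curves}. The orbit $C^+$ is closed in $\{u_0\ne0\}$, so a coordinate on it lifts to an element $u\in A[u_0^{-1}]$ of degree $r$. Then $u^{\deg u_0}/u_0^r$ lies in $A_0$ and is a unit near $b$. So $u\in A$ by normality, and $u$ has the same zeros as $u_0$. We construct $v$ in the same way from $C^-$.

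The radical of $(u)$ in $A_{\ge0}$ is $A_{>0}$, and similarly for $v$. This gives the last assertion, and shows that $A$ is finite over $A_0[u,v]$. The fibers of $\{u\ne0\}\to B$ are single orbits, on which $u$ is injective. The same holds for $v$. The points with $u=v=0$ are fixed, and there is at most one fixed point in each fiber. So the map is injective. Its target is irreducible of the same dimension as $Y$, so it is surjective.
\end{proof}

\subsection{End of the proof of Theorem \ref{thm_exotic}}
Choose $y\in C^+$ such that \eqref{eq_slice} is \'etale at $(1,y)$, and scale $u$ so that $u(y)=1$. Composing \eqref{eq_slice} with $\rho$ gives a smooth map $g$ from a neighborhood of $(1,y)$ in $H'\times Y$ to $\bar G/\bar P$. Its differential kills the tangent line of $C^+$, whereas $du$ does not. Hence the hypersurface $Z=H'\times\{u=1\}$ is smooth over $\bar G/\bar P$ at $(1,y)$. By Lemma \ref{lem_uv}, the map $Z\to H'\times B$ is an isomorphism on perfections.

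Let $\bar D\subset\bar G/\bar P$ be the Schubert divisor. The preimage of its complement is the open cell $\cI t^\mu$. This cell is stable under $H'$ and attracted to $t^\mu\notin Y$, so it does not meet $H'\cdot\{v=0\}$. Thus, near $(1,y)$, the divisor $\{h=0\}$ of $Z$ is contained in $g^{-1}(\bar D)$. It passes through $(1,y)$.

At the point $s_\gamma\mu$, the pair $(\bar G/\bar P,\bar D)$ is, up to perfection, a smooth variety with a smooth divisor. Indeed, in cases a)--c) it is a projective space with a hyperplane, or an odd-dimensional quadric in characteristic $2$, which projects bijectively onto such a pair. In case d), the special isogeny of $G_2$ in characteristic $3$ identifies the perfections of its two minimal flag varieties, compatibly with Schubert cells. So we may take $\bar G/\bar P=Q^5$. Then $\bar D$ is a quadric cone whose only singular point is indexed by $-\mu\ne s_\gamma\mu$.

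Put $d=\dim X$. It follows that the perfection of $H'\times B$ has \'etale coordinates $z_1,\dots,z_{d-1}$ at $(1,b)$ in which $h$ is a unit times a power of $z_1$. We absorb the unit into $v$ and extract $p$-power roots. By Lemma \ref{lem_uv} and \eqref{eq_slice}, $X_\mu$ is then \'etale locally at $t^\la$ the perfection of
\[
\{uv=z_1^e\}\times\bA^{d-2}
\]
at the origin, for some integer $e\ge1$ prime to $p$. A singularity of type $A_{e-1}$ is not $\bF_\ell$-smooth for $\ell\mid e$. By the first assertion of the theorem we must have $e=1$. So $X_\mu$ is perfectly smooth at $t^\la$.\qed

\section{The remaining cases in mixed characteristic}\label{sec_mixed}

Let $F$ have mixed characteristic. The slices of \S\ref{sec_levi} are not available, and we treat cases iii) and iv) of Theorem \ref{thm_perf} directly. For the underlying lattice descriptions, and for the quadric cone of $\GL_2$, see \cite{Zh17}. If $R$ is a perfect $k$-algebra, the $R$-points of an $\cO$-lattice are obtained by tensoring it with $W(R)\otimes_{W(k)}\cO$.

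\subsection{The case $\PGL_2$, $\mu=3\om_1$, $p=3$}\label{sec_three}
The orbit $\Gr^\mu$ is $\bP^1(\cO/\pi^3)$. It is covered by two copies of $\bA^3$, with coordinates $w=[w_0]+[w_1]\pi+[w_2]\pi^2$, glued by $w\mapsto w^{-1}$. Since $[-1]=-1$, we have
\[
\big(1+[a]\pi+[b]\pi^2\big)^{-1}\equiv1+[-a]\pi+[a^2-b]\pi^2\pmod{\pi^3}.
\]
So the gluing is the same as for $k(\!(t)\!)$. The orbit is an iterated affine bundle over $\bP^1$, and its complement in $X_\mu$ has codimension two. Thus $X_\mu$ and its counterpart for $k(\!(t)\!)$ are normal and projective, have class groups of rank one, and are isomorphic in codimension one. Comparing the section rings of ample line bundles shows that they are isomorphic. By Theorem \ref{thm_exotic}, $X_\mu$ is perfectly smooth.

\subsection{Induction from a Levi subgroup}
From now on $p=2$ and we are in case iii). By symmetry we may omit $2\om_{n-1}$, and we replace $\PGL_n$ by $\GL_n$. We have $X_\mu=\Gr^\mu\sqcup\Gr^\la$ with $\la$ minuscule. An injective morphism between irreducible perfect varieties of the same dimension is an open immersion if the target is normal, by Zariski's main theorem. By homogeneity it is therefore enough to find
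\begin{equation}\label{eq_goal}
\begin{array}{c}\text{an injective morphism to $X_\mu$, with image meeting $\Gr^\la$,}\\ \text{from an irreducible perfectly smooth variety of dimension $\dim X_\mu$.}\end{array}
\end{equation}

Let $MU$ be the maximal parabolic subgroup defined by $\la$, and let $\cU=LU\cap L^+\cG_x$. The Schubert variety $X^M_\mu$ is a translate of the quasi-minuscule one for $\PGL_2$, $\PSp_4$ or $\PSO_6$, so it is perfectly smooth by Proposition \ref{prop_qm}. If $g\in LM$ represents a point of $X^M_\mu$, then $g\,\cU g^{-1}\subset\cU$, because $\la$ and $\mu$ are dominant. Let $Q\to X_\mu^M$ be the \'etale sheaf with fibers $\cU/g\,\cU g^{-1}$. The map $Q\to X_\mu$, $(g,u)\mapsto ug$, is injective, and it sends the fiber over $t^\la$ into $\Gr^\la$. The fibers of $Q$ have dimension $\dim X_\mu-\dim X_\mu^M$.

Let $G=\PU_6$, with splitting field $E$. The center of $U$ is a root group with $\lan\al,\la\ran=\lan\al,\mu\ran=1$. The quotient of $U$ by its center is a vector space over $E$, made up of four root groups on which $\la$ and $\mu$ have values at most $2$. As $E/F$ is ramified, the corresponding quotient of $\cU/g\,\cU g^{-1}$ is killed by $\pi$. It is thus a finitely presented module of constant rank over the reduced scheme $X^M_\mu$, that is, a vector bundle. Over this vector bundle, $Q$ is a torsor under a line bundle. So $Q$ is perfectly smooth, and \eqref{eq_goal} holds.

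The same argument applies to $G=\SO_7$ if $\pi^2\mid2$. In that case $U$ is a vector group, and $\cU/g\,\cU g^{-1}$ is killed by $\pi^2$, hence by $2$.

\subsection{Transvections}
In the remaining cases $Q$ need not be killed by $2$, and we use coordinates. Give $\cO^{2j}$ the standard symplectic form. For $v\in k^{2j}$ let $[v]$ be its coordinatewise Teichm\"uller lift, and put
\[
\tau_v=1+\pi^{-1}\lan[v],-\ran\,[v]\in\Sp_{2j}(F).
\]
For $v\ne0$ this is conjugate under $\Sp_{2j}(\cO)$ to a long root element with a simple pole. So $v\mapsto\tau_v$ maps $\bA^{2j}$ to the quasi-minuscule Schubert variety. This map is injective. Indeed, $\tau_v\cO^{2j}+\cO^{2j}$ determines the line $kv$, and for $v\neq 0$ the element $\tau_v^{-1}\tau_{av}$ is integral only if $a^2=1$, that is, $a=1$.

Taking $j=1$ for $\GL_n$ and $j=2$ for $\SO_7$, we obtain an injective map $\bA^{2j}\to X^M_\mu$, $v\mapsto t^\la\tau_v$. We pull $Q$ back along it. On the lattices $V$ below, $t^\la\tau_v$ acts as $\pi+\theta$ with $\theta^2=0$. Since $(\pi+\theta)(\pi-\theta)=\pi^2$, multiplication by $\pi-\theta$ gives an isomorphism of functors
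\begin{equation}\label{eq_ker}
V/(\pi+\theta)V\ \simeq\ \ker\big(\pi+\theta\colon V/\pi^2\to V/\pi^2\big).
\end{equation}
In particular the left hand side is an affine scheme over $\bA^{2j}$.

For $G=\GL_n$, the space $Q$ is the fiber product of $n-2$ copies of \eqref{eq_ker}, with $V=\cO^2$ and $\theta=\lan[v],-\ran[v]$. The map
\[
k^2\longrightarrow V/\pi^2,\qquad f\longmapsto\pi[f]-[\lan v,f\ran]\,[v],
\]
takes values in the kernel of $\pi+\theta$. It is injective, because the reduction modulo $\pi$ determines the second term. This gives an injective morphism $\bA^2\times(\bA^2)^{n-2}\to X_\mu$, as required in \eqref{eq_goal}.

\subsection{The case $\SO_7$ over $W(k)$}
Finally let $G=\SO_7$, $\cO=W(k)$ and $\pi=2$. Let $e_1,\dots,e_4$ be a symplectic basis of $\cO^4$ with $\lan e_1,e_2\ran=\lan e_3,e_4\ran=1$, and put $J=e_1\wedge e_2+e_3\wedge e_4$. As a representation of $\Sp_4$, the group $\cU$ is the lattice
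\[
V=\{f\in\textstyle\bigwedge^2\cO^4\mid f_{12}+f_{34}=0\}.
\]
It has colength one in $V^\vee=\bigwedge^2\cO^4/\cO J$. Let $\iota$ be contraction with $\lan[v],-\ran$. Then $\theta f=[v]\wedge\iota f$. We have $\theta([v]\wedge w)=0$ for all $w$, and modulo $2$ we have $\iota J=v$ and $\iota(v\wedge w)=\lan v,w\ran v$.

We first replace $V$ by $V^\vee$. Put $g=2+\theta$, and note that $gV^\vee\subset V$. For $Q=V/gV$, $Q'=V/gV^\vee$ and $Q^\vee=V^\vee/gV^\vee$ there are sequences
\[
0\to\bG_a\to Q\to Q'\to0,\qquad0\to Q'\to Q^\vee\to\bG_a\to0
\]
over $\bA^4$, which are exact on points with values in any perfect ring. By \eqref{eq_ker} and the second sequence, all terms are affine schemes. So both surjections have sections as maps of schemes, and $Q\simeq Q'\times\bA^1\simeq Q^\vee$ over $\bA^4$. It therefore suffices to construct an injective morphism to $Q^\vee$.

For $f\in\bigwedge^2k^4$ put $h=\iota f\in k^4$ and
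\[
\Psi_v(f)=[v]\wedge[h]+2[f]\in V^\vee/4 .
\]
Then $g\Psi_v(f)\equiv2[v]\wedge([h]+\iota[f])\equiv0$ modulo $4$, so $\Psi_v(f)$ is a point of $Q^\vee$ by \eqref{eq_ker}. Let
\[
Z=\{(v,f)\mid v_3v_4\ne1,\ \ f_{12}^2=v_3v_4h_3h_4\}.
\]
The coordinates $h_3,h_4$ do not involve $f_{12}$. So $Z$ is the perfection of an open subset of $\bA^9$, and it has points with $v=0$.

\begin{lem}
The morphism $\Psi\colon Z\to Q^\vee$ is injective.
\end{lem}

\begin{proof}
Suppose that $(v,f),(v,f')\in Z$ and $\Psi_v(f)=\Psi_v(f')$. If $v=0$, then $f-f'\in kJ$ and $f_{12}=f'_{12}=0$, so $f=f'$.

Let $v\ne0$. Reducing modulo $2$ gives $v\wedge(h'-h)\in kJ$. Since $J$ is not decomposable, $h'=h+sv$ for some $s\in k$. Define $w\in k^4$ by $w_i^2=sv_ih_i$. The addition law of Witt vectors gives $[h']\equiv[h]+[s][v]+2[w]$ modulo $4$. Hence
\[
f'+f=v\wedge w+aJ\qquad\text{for some }a\in k .
\]
Applying $\iota$, we find $a=s+\lan v,w\ran$. Therefore $f'_{12}+f_{12}=s+v_3w_4+v_4w_3$, and
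\[
(f'_{12}+f_{12})^2=s^2+sv_3v_4(v_3h_4+v_4h_3).
\]
On the other hand, the equation of $Z$ gives
\[
(f'_{12}+f_{12})^2=v_3v_4(h_3'h_4'+h_3h_4)=s^2v_3^2v_4^2+sv_3v_4(v_3h_4+v_4h_3).
\]
As $v_3v_4\ne1$, we get $s=0$. Then $w=0$, $a=0$ and $f=f'$.
\end{proof}

Since $\dim X_\mu=9$, this establishes \eqref{eq_goal} in the last case.

\subsection{Proof of Theorem \ref{thm_perf}}
A perfectly smooth variety is $\bF_\ell$-smooth for all $\ell\ne p$. Suppose that $X_\mu$ has the latter property, so that it occurs in Theorem \ref{thm_coh}. The number $\binom j2$ is not a prime power for $j\ge4$. By Theorem \ref{thm_locus} this excludes $\PU_3$ with $m\ge2$, and for $\PGL_2$ it leaves $m=p=2$ and $m=p=3$. For $\PGL_n$ with $n\ge3$ we need $m=p=2$. The split group $G_2$ is excluded, because there are two bad primes. In the other rows, except the symplectic one, we need $p=2$. So we are in one of the cases i)--iv).

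Conversely, cases i) and ii) are Proposition \ref{prop_qm}. In cases iii) and iv), the variety $X_\mu$ is $\bF_\ell$-smooth for all $\ell\ne p$ by Theorem \ref{thm_coh}. It is perfectly smooth by Theorem \ref{thm_exotic} in equal characteristic, and by the preceding subsections in mixed characteristic.\qed

\end{document}
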